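# A short proof of the Bonventre–Guillou–Stapleton theorem on the $KU_G$-local sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite $q$-group, $q$ an odd prime. Bonventre, Guillou and Stapleton computed the Green functor $\underline\pi_0L_{KU_G}S_G$. We give a short proof of their theorem. It uses one comparison map and one element of the Burnside ring. It needs no arithmetic fracture square, no Adams operations on $G$-spectra, and no splitting of the categories of $G$-spectra or Mackey functors.

## 1. Introduction

Throughout, $q$ is an odd prime, $G$ is a finite $q$-group, and $G$-spectra are genuine. Let $\underline A$ be the Burnside Green functor. Let $\underline J\subset\underline A$ be the ideal whose value at $G/H$ consists of the virtual $H$-sets $a$ with $|a^g|=0$ for all $g\in H$.

**Theorem** ([BGS, Theorem 1.1]). *There is an isomorphism of Green functors*
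$$\underline\pi_0L_{KU_G}S_G\;\cong\;(\underline A/\underline J)\otimes\pi_0L_{KU}S\;\cong\;(\underline A/\underline J)[x]/(2x,x^2).$$

### Previous work

The proof in [BGS] analyses the completion of $L_{KU_G}S_G$ at every prime and its rationalization. It then glues the answers in the arithmetic fracture square.

- At $q$, it constructs a stable Adams operation $\psi^\ell$ on $(KU_G)^\wedge_q$. It computes the kernel of $\psi^\ell-1$ using the Ritter–Segal theorem and Schilling's theorem on Schur indices.
- At the other primes, and rationally, it uses compatible monoidal splittings of the categories of $G$-spectra and Mackey functors.

Two shortcuts are known for the step at $q$. The stability of $\psi^\ell$ can be quoted from work of Hirata and Kono, as noted in [CFGMS]. Alternatively, Balderrama observed that the fibre sequence at $q$ is the Borel form of the nonequivariant one; this is recorded in a remark in [BGS, §6].

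Later work builds on the theorem. Carawan, Field, Guillou, Mehrle and Stapleton [CFGMS] compute the other homotopy Mackey functors. Balderrama [Ba] computes the norms on $\underline\pi_0$ and shows that $KU_G$-localization is smashing for nilpotent groups. Both papers quote the theorem from [BGS]. Li [Li] extends the method of Adams operations to nilpotent groups, and uses the fracture square to compute all homotopy Mackey functors for abelian groups. As far as I know, the argument of [BGS] with the shortcuts above is the simplest proof available. For earlier related work on the $K(1)$-local cohomotopy of $BG$, see Szymik [Sz].

### What is new

The contribution is a simpler proof of the full theorem. We write down a map of Green functors $\varphi$ and an element $u$ of the Burnside ring, and prove three statements:

- **A.** The map $\varphi$ is an isomorphism after inverting $u$.
- **B.** Multiplication by $u$ is injective on the kernel of the map from $\pi_0^GL_{KU_G}S_G$ to the representation ring.
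- **C.** Rational-valued virtual characters of $G$ are virtual permutation characters.

The theorem follows by a few lines of algebra.

We never complete at a prime other than $q$ or rationalize a spectrum, so there is nothing to glue. The Green functor structure requires no calculation, because $\varphi$ respects it from the start. We also do not need the kernel of $\psi^\ell-1$, or the vanishing of the geometric fixed points of $KU_G$ at noncyclic subgroups.

The proof of A uses two classical facts in place of the categorical splittings: the tom Dieck splitting, and the fact that nonequivariant $KU$-localization is smashing. The proof of B uses Balderrama's idea of passing to Borel spectra. Statement C is classical, and we include a direct proof in place of the Ritter–Segal and Schilling theorems. No result of [BGS] or of the later papers is assumed.

## 2. Notation and standard facts

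Put
$$L=L_{KU}S,\qquad K=KU_G,\qquad X=L_KS_G.$$
Let $A=A(G)$ and $J=\underline J(G/G)$, and let $R=R(G)$ be the ring of virtual complex characters. Then $J$ is the kernel of $A\to R$. So $P:=A/J$ is the subring of $R$ consisting of virtual permutation characters. For a spectrum $T$, let $\inf T$ be its inflation to a $G$-spectrum.

We use three nonequivariant results of Adams–Baird, Bousfield and Ravenel ([Bo, §4], [Ra, §8]).

**(N1)** $\pi_0L=\mathbb Z[x]/(2x,x^2)$.

**(N2)** $KU$-localization is smashing. In particular, every $L$-module spectrum is $KU$-local.

**(N3)** Let $\ell>1$ be an integer generating $(\mathbb Z/q^2)^\times$. The unit map $L\to KU$ gives a fibre sequence
$$L^\wedge_q\longrightarrow KU^\wedge_q\xrightarrow{\ \psi^\ell-1\ }KU^\wedge_q .$$
Here $\psi^\ell$ is the usual Adams operation, a ring map with $\psi^\ell\beta=\ell\beta$.

We also use the following equivariant foundations ([LMS, Chapters II and V], [Se1], [At2]).

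**(E1)** The geometric fixed point functors $\Phi^H$, for $H\le G$, preserve smash products and homotopy colimits, and jointly detect equivalences. The functor $\Phi^1$ gives the underlying spectrum, and $\Phi^H\inf T\simeq T$. For $a\in A=\pi_0^GS_G$, the map $\Phi^Ha$ has degree $|a^H|$.

**(E2)** There is a natural equivalence $(\inf T)^G\simeq(S_G)^G\wedge T$. The tom Dieck splitting gives
$$(S_G)^G\simeq\bigvee_{(H)}\Sigma^\infty B(N_GH/H)_+ ,$$
where $(H)$ runs over conjugacy classes of subgroups.

**(E3)** The ring $G$-spectrum $K$ restricts to $KU_H$, and $\pi_*^HK=R(H)[\beta^{\pm1}]$ with $|\beta|=2$. Its unit induces the permutation character map. For a linear character $\lambda$ of $H$ there is a Thom equivalence $S^\lambda\wedge KU_H\simeq KU_H$, under which $S^0\to S^\lambda$ induces multiplication by $1-\lambda$.

**(E4)** There is a ring map $\inf KU\to K$ which is an underlying equivalence. The resulting homomorphism $R\to\pi_0^GF(EG_+,K)\cong KU^0(BG)$ sends a representation $V$ to the bundle $EG\times_GV$.

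Finally, we use the formal properties of Bousfield localization. The $K$-local $G$-spectra include $K$, and are closed under fibres, cofibres, homotopy limits and the functors $F(Z,-)$. A $K$-equivalence between $K$-local objects is an equivalence. The $G$-spectrum $X$ is a homotopy commutative ring.

## 3. Reduction to three statements

### The comparison map

Restriction to a subgroup $H$ takes $K$-equivalences to $KU_H$-equivalences. It also preserves local objects: its left adjoint preserves acyclic objects, because
$$K\wedge(G_+\wedge_HZ)\simeq G_+\wedge_H(KU_H\wedge Z).$$
Hence $X$ restricts to $L_{KU_H}S_H$. In particular, its underlying spectrum is $L$.

Since $K$ is a module over $\inf KU$, the unit $S_G\to\inf L$ is a $K$-equivalence. So there is a map
$$f\colon\inf L\longrightarrow X$$
under $S_G$, unique up to homotopy. It is a $K$-equivalence and an underlying equivalence. A map from $\inf L$ or $\inf L\wedge\inf L$ to a $K$-local object is determined by its restriction to $S_G$. Therefore $f$ is a ring map, and the square
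$$\begin{array}{ccc}\inf L&\longrightarrow&\inf KU\\ {\scriptstyle f}\big\downarrow&&\big\downarrow\\ X&\longrightarrow&K\end{array}\tag{1}$$
commutes up to homotopy.

Define
$$\underline\varphi\colon\underline A\otimes\pi_0L\longrightarrow\underline\pi_0X,\qquad a\otimes y\longmapsto a\cdot f_*(\inf y).$$
This is a ring map at each level. The classes $f_*(\inf y)$ at level $G/H$ are restricted from level $G/G$. So $\underline\varphi$ commutes with restrictions and conjugations, and by Frobenius reciprocity it commutes with transfers. Thus it is a map of Green functors.

The value of $\underline\varphi$ at $G/H$ is the top level of the same construction for the $q$-group $H$. It therefore suffices to prove, for every $q$-group $G$, that the top level
$$\varphi\colon A\otimes\pi_0L\longrightarrow\pi_0^GX$$
induces an isomorphism $P\otimes\pi_0L\cong\pi_0^GX$.

Let $h\colon\pi_0^GX\to R$ be the map induced by $X\to K$. Then $h\varphi(a\otimes1)$ is the permutation character of $a$. Also $h\varphi(a\otimes x)=0$, since $R$ is torsion-free.

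### The element $u$

Consider the ring map $A\to\prod_{(H)}\mathbb Z$ given by $a\mapsto(|a^H|)$. In the basis of orbits its matrix is triangular, with diagonal entries $|N_GH/H|$. So it is injective, and its cokernel is a finite $q$-group. We can therefore choose a power $n>1$ of $q$ and an element $u\in A$ with
$$|u^H|=\begin{cases}n&\text{if $H$ is cyclic,}\\0&\text{otherwise.}\end{cases}$$
This is a multiple of the usual rational idempotent for the family of cyclic subgroups. Comparing fixed points gives
$$uJ=0,\qquad u-n\in J,\qquad u^2=nu.\tag{2}$$
In particular, $u$ acts on $P$ and on $R$ as multiplication by $n$, and inverting $u$ also inverts $q$.

### The three statements

**Proposition A.** *The map $\varphi$ becomes an isomorphism after inverting $u$.*

**Proposition B.** *Multiplication by $u$ is injective on $\ker h$.*

**Proposition C.** *Every rational-valued element of $R$ lies in $P$.*

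**Proof of the Theorem from A, B and C.** The group $\varphi(J\otimes\pi_0L)$ lies in $\ker h$ and is killed by $u$. By B it is zero. So $\varphi$ induces a map
$$\bar\varphi\colon P\otimes\pi_0L=P\oplus(P/2)x\longrightarrow\pi_0^GX .$$
By A and (2), $\bar\varphi$ is an isomorphism after inverting $u$. On the source, $u$ acts as the odd integer $n$, hence injectively. Thus $\bar\varphi$ is injective.

Now let $y\in\pi_0^GX$. By A, we have $u^ky=\bar\varphi(a+bx)$ for some $k\ge0$ and $a,b\in P$. Applying $h$ gives $n^kh(y)=a$. So $h(y)$ is rational-valued, and it lies in $P$ by C. The element
$$z=y-\bar\varphi\big(h(y)+bx\big)$$
lies in $\ker h$. Since $n$ is odd,
$$u^kz=\bar\varphi\big(a-n^kh(y)+(1-n^k)bx\big)=0.$$
By B, $z=0$. Thus $\bar\varphi$ is surjective. ∎

## 4. Proof of Proposition A

We need the following part of a classical computation; compare [tD, §7.7] and [BGS, §3].

**Lemma 1.** *Let $H\le G$.*

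1. *If $H\ne1$, then $q$ is invertible in $\pi_0\Phi^HK$.*
2. *If $H$ is cyclic, then $(\Phi^HK)[1/q]$ is a nonempty wedge of copies of $KU[1/q]$.*

*Proof.* Since $\Phi^1K=KU$, we may assume $H\neq1$. Choose a linear character $\lambda$ of $H$ of order $q$. The functor $\Phi^H$ takes $S^0\to S^\lambda$ to an equivalence. By (E3), the ring map $R(H)\to\pi_0\Phi^HK$ therefore sends $1-\lambda$ to a unit. But
$$(1-\lambda)^q\equiv1-\lambda^q=0\pmod{qR(H)}.$$
This proves the first part.

If $H$ is cyclic of order $q^k$, then every proper subgroup lies in $\ker\lambda$. So $S^{\infty\lambda}$ has $H$-fixed points $S^0$, and contractible fixed points for all proper subgroups. By the definition of geometric fixed points, $\Phi^HK\simeq(S^{\infty\lambda}\wedge KU_H)^H$. Hence
$$\pi_*\Phi^HK=R(H)[(1-\lambda)^{-1}][\beta^{\pm1}].$$

Write $R(H)=\mathbb Z[t]/(t^{q^k}-1)$ with $\lambda=t^{q^{k-1}}$. The quotient $(t^{q^k}-1)/(\lambda-1)$ is the $q^k$-th cyclotomic polynomial, and $1-\zeta_q$ divides $q$ in $\mathbb Z[\zeta_q]$. It follows that
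$$\pi_*(\Phi^HK)[1/q]=\mathbb Z[1/q,\zeta_{q^k}][\beta^{\pm1}].$$
By (E4), $\Phi^HK$ is a $KU$-module. A basis of $\mathbb Z[1/q,\zeta_{q^k}]$ over $\mathbb Z[1/q]$ now gives the required equivalence. ∎

**Proof of Proposition A.** The map $\varphi$ is the composite
$$A\otimes\pi_0L\longrightarrow\pi_0^G\inf L\xrightarrow{\ f_*\ }\pi_0^GX.$$
By (E2), the first map is the external product
$$\pi_0\big((S_G)^G\big)\otimes\pi_0L\longrightarrow\pi_0\big((S_G)^G\wedge L\big).$$
The classifying space of a $q$-group has the $\mathbb Z[1/q]$-homology of a point. So $(S_G)^G[1/q]$ is a wedge of copies of $S[1/q]$, again by (E2). The first map is therefore an isomorphism after inverting $q$, and hence after inverting $u$.

It remains to show that the map of telescopes $f[1/u]$ is an equivalence. We check this after applying each $\Phi^H$.

If $H$ is not cyclic, then $|u^H|=0$, so source and target both vanish.

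If $H$ is cyclic, then $|u^H|=n$, and we obtain a map
$$L[1/q]\longrightarrow(\Phi^HX)[1/q].$$
Since $f$ is a $K$-equivalence, this is a $\Phi^HK$-equivalence. As $q$ is inverted on both sides, Lemma 1(2) shows that it is a $KU$-equivalence. Both sides are $L$-modules, the target through the ring map $\Phi^Hf$. So both are $KU$-local by (N2), and the map is an equivalence. ∎

## 5. Proof of Proposition B

**Lemma 2.** *Let $Y$ be a $K$-local $G$-spectrum. If $q$ acts invertibly on the underlying spectrum of $Y$, then $q$ and $u$ act invertibly on $Y$.*

*Proof.* For every $H$, the integer $q$ acts invertibly on $\Phi^HK\wedge\Phi^HY$. This holds by hypothesis if $H=1$, and by Lemma 1(1) otherwise. So $q$ acts invertibly on $K\wedge Y$. The element $u$ acts on $K\wedge Y$ through its image $n\in R$, which is a power of $q$. Thus $q$ and $u$ are $K$-equivalences $Y\to Y$. Since $Y$ is $K$-local, they are equivalences. ∎

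**Proof of Proposition B.** For a $G$-spectrum $Y$, put
$$\widehat Y=F(EG_+,Y^\wedge_q),\qquad Y'=\operatorname{fib}(Y\to\widehat Y).$$
On underlying spectra, $Y\to\widehat Y$ is $q$-completion. So $q$ acts invertibly on the underlying spectrum of $Y'$. If $Y$ is $K$-local, so are $\widehat Y$ and $Y'$. By Lemma 2,
$$q\text{ and }u\text{ act invertibly on }K'\text{ and on }X'.\tag{3}$$
It therefore suffices to show that $\ker h\cong\pi_0^GX'$ as $A$-modules.

The functor $Y\mapsto\widehat Y^{\,G}$ inverts underlying equivalences and sends $\inf T$ to $F(BG_+,T^\wedge_q)$. Applying it to the square (1) identifies $\widehat X^G\to\widehat K^G$ with
$$F(BG_+,L^\wedge_q)\longrightarrow F(BG_+,KU^\wedge_q).$$
So (N3) gives a fibre sequence of ordinary spectra
$$\widehat X^G\longrightarrow\widehat K^G\xrightarrow{\ \psi^\ell-1\ }\widehat K^G.\tag{4}$$

The map $K^G\to\widehat K^G$ has a $q$-complete target, and it is a mod $q$ equivalence by (3). It is thus a $q$-completion, and
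$$\pi_*^G\widehat K=(R\otimes\mathbb Z_q)[\beta^{\pm1}].$$
This recovers the $q$-adic form of Atiyah's completion theorem [At1]. By (E4), $\psi^\ell$ acts in degree $0$ by the usual formula $(\psi^\ell\chi)(g)=\chi(g^\ell)$, extended $\mathbb Z_q$-linearly.

Since $\pi_1^G\widehat K=0$, the long exact sequence of (4) has two consequences.

(i) The map $\pi_0^G\widehat X\to R\otimes\mathbb Z_q$ is injective. So is $R\to R\otimes\mathbb Z_q$. Hence
$$\ker h=\ker\big(\pi_0^GX\to\pi_0^G\widehat X\big).$$

(ii) The group $\pi_1^G\widehat X$ is the cokernel of $\ell\psi^\ell-1$ on $R\otimes\mathbb Z_q$. Choose $m\ge1$ with $\ell^m\equiv1\pmod{|G|}$. Then $(\ell\psi^\ell)^m=\ell^m$, so this cokernel is killed by the nonzero integer $\ell^m-1$. Being a $\mathbb Z_q$-module, it is killed by a power of $q$.

Now consider the exact sequence of $A$-modules
$$\pi_1^G\widehat X\longrightarrow\pi_0^GX'\longrightarrow\pi_0^GX\longrightarrow\pi_0^G\widehat X.$$
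The first map is zero by (ii) and (3). By (i), $\pi_0^GX'\cong\ker h$. ∎

## 6. Proof of Proposition C

This section is classical. The result is closely related to the theorems of Ritter [Ri] and Segal [Se2]. The method, inducing characters without enlarging their field of values, goes back to Roquette [Ro] and Feit; see Ford [Fo].

**Lemma 3.** *If $G$ is not cyclic, it has a normal subgroup isomorphic to $C_q\times C_q$.*

*Proof.* We use induction on $|G|$. The claim is clear if $G$ is abelian. Otherwise, let $Z$ be a central subgroup of order $q$. Then $G/Z$ is not cyclic. So $G$ has a normal subgroup $Q\supset Z$ with $Q/Z\cong C_q\times C_q$.

All commutators and $q$-th powers in $Q$ lie in $Z$. Since $q$ is odd, for $a,b\in Q$ we have
$$(ab)^q=a^qb^q[b,a]^{q(q-1)/2}=a^qb^q.$$
The kernel of the homomorphism $Q\to Z$, $a\mapsto a^q$, is normal in $G$, has exponent $q$, and has order at least $q^2$. A chief series of $G$ through this kernel has a term of order $q^2$. That term is the required subgroup. ∎

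**Proof of Proposition C.** The group $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ permutes the irreducible characters, which form a basis of $R$. For an irreducible character $\chi$, let $\chi^+$ be the sum of its distinct Galois conjugates. Every rational-valued element of $R$ is an integral combination of these sums. We show that $\chi^+\in P$ by induction on $|G|$, the case $G=1$ being trivial.

Inflation and induction preserve virtual permutation characters. In particular, we may assume that $\chi$ is faithful.

If $G$ is cyclic, then $\chi^+$ is the sum of all faithful linear characters. This is the permutation character of $[G/1]-[G/C_q]$.

Otherwise, Lemma 3 gives a normal subgroup $E\cong C_q\times C_q$. Let $\lambda$ be a linear constituent of $\chi|_E$, and let $I\le G$ be its stabilizer. If $I=G$, then $\chi|_E$ is a multiple of $\lambda$. This is impossible, because $\chi$ is faithful and $\ker\lambda\ne1$. So $I$ is a proper subgroup. By the Clifford correspondence [Is, Theorem 6.11], there is a unique irreducible character $\theta$ of $I$ such that $\theta|_E$ contains $\lambda$ and $\operatorname{Ind}_I^G\theta=\chi$.

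We claim that $\theta$ and $\chi$ have the same Galois stabilizer. An automorphism fixing $\theta$ clearly fixes $\chi$. Conversely, suppose that $\sigma$ fixes $\chi$. At a central element of order $q$, the faithful character $\chi$ takes the value $\chi(1)\zeta$, where $\zeta$ is a primitive $q$-th root of unity. So $\sigma$ fixes $\zeta$. It therefore fixes $\lambda$, and by uniqueness it fixes $\theta$.

It follows that $\chi^+=\operatorname{Ind}_I^G(\theta^+)$, which lies in $P$ by the induction hypothesis. ∎

This completes the proof of the Theorem.
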